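# No Knudsen layer at a flat specular wall: a short proof of the Guo–Huang–Wang Hilbert expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Huang and Wang justified the Hilbert expansion of the hard-sphere Boltzmann equation in a half-space with specular reflection. They coupled an interior expansion, a viscous layer and a Knudsen layer. We show that the Knudsen layer vanishes at every order, because the inner expansion continues smoothly to its mirror image. This gives a short proof of their theorem that uses no kinetic boundary layer theory. The only kinetic results quoted are three classical facts about the collision operator.

## 1. Introduction

### 1.1. Statement

Let $\Omega=\{x=(x_\parallel,x_3)\in\mathbb R^3:x_3>0\}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Write $D=\partial_t+v\cdot\nabla_x$ and $D_\parallel=\partial_t+v_\parallel\cdot\nabla_\parallel$. We study

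$$DF=\varepsilon^{-2}Q(F,F),\qquad F|_{x_3=0}\ \text{ even in }v_3, \tag{1}$$

where, in the usual notation,

$$Q(F,G)=\tfrac12\iint|(v-v_*)\cdot\omega|\,(F'G'_*+F'_*G'-FG_*-F_*G)\,d\omega\,dv_* .$$

Solutions are mild: they satisfy (1) integrated along specularly reflected straight lines. The *moments* of $F$ are $\int\psi F\,dv$, where $\psi=(1,v,|v|^2)$. Those of $Q(F,G)$ vanish.

Let $(\rho,u,T)$ solve the compressible Euler equations on $[0,\tau]\times\Omega$, with $u_3=0$ on the wall, $\inf\rho>0$, and $(\rho-1,u,T-1)\in C([0,\tau];H^s)$. As in [GHW], assume that for some constant $T_M$

$$T_M<\inf T\le\sup T<2T_M. \tag{2}$$

Let $\mu$ be the local Maxwellian of this solution. A superscript $0$ denotes its values on the wall. Fix $\kappa\ge0$ and put

$$W=\langle v\rangle^\kappa e^{|v|^2/(4T_M)},\qquad [F]=\|F/\sqrt\mu\|_{L^2_{x,v}}+\varepsilon^3\|WF\|_{L^\infty_{x,v}} .$$

We seek interior profiles $F_k(t,x,v)$ and viscous profiles $\bar F_k(t,x_\parallel,y,v)$, where $y=x_3/\varepsilon$, $F_0=\mu$ and $\bar F_0=0$. Set

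$$\tilde F_k=\sum_{l=0}^k\frac{y^l}{l!}\,\partial_3^lF_{k-l}\big|_{x_3=0},\qquad G_k=\tilde F_k+\bar F_k .$$

The interior and viscous hierarchies are

$$DF_{k-2}=\sum_{i+j=k}Q(F_i,F_j),\qquad D_\parallel G_{k-2}+v_3\partial_yG_{k-1}=\sum_{i+j=k}Q(G_i,G_j), \tag{3}$$

where terms of negative index are zero. The free data are those of [GHW], namely the initial values

$$\int\psi F_k(0)\,dv\in H^s,\qquad \int\big(v_\parallel-u^0_\parallel,\ |v-u^0|^2-3T^0\big)\bar F_k(0)\,dv\in\langle y\rangle^{-s}H^s \tag{4}$$

for $1\le k\le N$. They must satisfy the usual corner compatibility conditions, stated as (C1) and (C2) in §5.

**Theorem.** *Let $N\ge5$. Suppose that $s$ and the order of compatibility are large enough, depending only on $N$.*

*(i) There are profiles $F_k,\bar F_k$, $1\le k\le N$, with data (4) and with $\bar F_k\to0$ as $y\to\infty$. They satisfy (3) for $k\le N$, and the moments of (3) for $k=N+1$. Each $F_k+\bar F_k$ satisfies the specular condition exactly.*

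*(ii) Let $F^{\rm app}=\mu+\sum_{k=1}^N\varepsilon^k(F_k+\bar F_k)$. There are $\varepsilon_0,c_0,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $F(0)\ge0$ and $[F(0)-F^{\rm app}(0)]\le c_0\varepsilon^4$, then (1) has a unique solution on $[0,\tau]$ with $WF$ bounded. It is nonnegative, and*

$$\sup_{t\le\tau}\,[F(t)-F^{\rm app}(t)]\le C\big([F(0)-F^{\rm app}(0)]+\varepsilon^N\big). \tag{5}$$

In §7 we identify these profiles with those of [GHW] and obtain their main theorem.

**Corollary** ([GHW, Theorem 1.4]). *Let $\kappa\ge7$ and $N\ge6$, and let the Taylor truncation order of [GHW] be $\mathfrak b\ge5$. Suppose that at $t=0$*

$$F=\mu+\sum_{k=1}^N\varepsilon^k(F_k+\bar F_k+\hat F_k)+\varepsilon^5F_R\ge0,$$

*where $\hat F_k$ are the Knudsen layers and $[F_R(0)]$ is bounded uniformly in $\varepsilon$. Then for small $\varepsilon$ there is a unique solution of this form on $[0,\tau]$. It is nonnegative, and $\sup_{t\le\tau}[F_R(t)]\le C$.*

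### 1.2. Previous work and what is new

Without boundaries, the Hilbert expansion was justified by Caflisch [C], and by Guo, Jang and Jiang [GJJ] with the $L^2$–$L^\infty$ method of Guo [G]. The half-space theorem is due to Guo, Huang and Wang [GHW], who likewise take the regularity and decay indices sufficiently large.

Their proof relies on a companion paper [HJW], which solves the Knudsen layer problem of Golse, Perthame and Sulem [GPS] in weighted $L^\infty$ spaces. They observe that $\hat F_1=0$, and couple all three scales from order $\varepsilon^2$ on. The later treatments of flat specular walls known to me [OW, HWWX] also construct Knudsen layers.

The new points are these.

1. **The Knudsen layers vanish at all orders.** The mirror extension of the Euler flow has a kink, which the viscous layer smooths out completely. A parity induction therefore replaces the half-space kinetic problem, its solvability conditions, its correctors and its coupling to the other scales.
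2. **No source term is computed.** We eliminate the velocity variable once, by a Chapman–Enskog recursion. Counting derivatives then gives all the structure needed.
3. **The linear fluid problems become elementary** after passing to Lagrangian coordinates and reflecting. Lemmas 2 and 3 replace Sections 3 and 4 of [GHW].

The statement is also slightly stronger: it allows $\kappa\ge0$ and $N=5$, and gives the error $O(\varepsilon^N)$.

The remainder estimate is the method of [GJJ], and we include a complete proof. Mirror extension is classical; see [YZ] for an earlier use of parity at a specular wall. The weighted kernel bound in Lemma 1 follows [G], and the time-dependent Gaussian weight in §6.3 is a device of Ukai and Asano [UA].

### 1.3. Conventions

The letter $r$ denotes an integer that may decrease from step to step, but tends to infinity with $s$ and the order of compatibility. A function is *regular* if it lies in $H^r$ of its domain, time included. It is *decaying* if its product with $\langle y\rangle^r$ is regular. Smoothness in $t,x,y$ is meant up to order $r$.

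By Sobolev's theorems, regular functions lie in $W^{r,\infty}$, and their derivatives, products and traces are regular. Decaying functions are stable under differentiation, under multiplication by $y$ or by $W^{r,\infty}$ functions, and under $\int_y^\infty$ on $y\ge0$. The construction has finitely many steps, so these losses are harmless.

## 2. The collision operator

We describe a fluid state by $U=(p,u,\sigma)$, where $p=\rho T$ and $\sigma=\log(T^{3/2}/\rho)$. Let $M=M_U$ be its Maxwellian, and put

$$L=-2Q(M,\cdot),\qquad |F|_j^2=\int\langle v\rangle^jF^2/M\,dv .$$

Let $\Pi$ be the $|\cdot|_0$-orthogonal projection onto the span of $\psi M$. Thus $\Pi F$ depends only on the moments of $F$, and $M'(U)=\partial_UM_U$ maps $\mathbb R^5$ isomorphically onto the range of $\Pi$.

We quote two facts of Hilbert and Grad [Gl, Chapter 3], both locally uniform in $U$. First, $L$ is symmetric and

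$$\int F\,LF/M\,dv\ge c\,|(I-\Pi)F|_1^2 . \tag{6}$$

Second, $L=\nu-K$ with $c\langle v\rangle\le\nu\le C\langle v\rangle$, and the kernel of $M^{-1/2}KM^{1/2}$ is bounded by

$$C(\ell+\ell^{-1})\exp\Big(-\frac{\ell^2}{8}-\frac{e^2}{8\ell^2}\Big),\qquad \ell=|\xi-\xi_*|,\quad e=\big||\xi|^2-|\xi_*|^2\big|,\quad \xi=\frac{v-u}{\sqrt T}. \tag{7}$$

The third quoted fact is (10) below.

**Lemma 1.** *Let $w=\langle v\rangle^\kappa \exp(|v|^2/(2\theta))$, and let $U$ range over a compact subset of $\{\theta/2<T<\theta\}$. Then:*

*(a) $wM$ and $(w\sqrt M)^{-1}$ are bounded by $C\exp(-c|v|^2)$.*

*(b) $|wQ(F,G)|\le C\langle v\rangle\|wF\|_\infty\|wG\|_\infty$ and $|Q(F,G)|_{-1}\le C|F|_1|G|_1$.*

*(c) $|wKF|\le \mathsf k*|wF|$, where $\mathsf k(z)=C|z|^{-1}\exp(-c|z|^2)\in L^1\cap L^2$. The same holds with $M^{-1/2}$ in place of $w$.*

*(d) $L+\Pi:\ w^{-1}L^\infty\to\langle v\rangle w^{-1}L^\infty$ is an isomorphism.*

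By (2), the lemma applies to the Euler solution with $w=W$.

*Proof.* Part (a) is immediate.

(b) The first bound follows from $w(v)\le w(v')w(v'_*)\exp(-|v_*|^2/(2\theta))$. For the second, put $f=F/\sqrt M$, $g=G/\sqrt M$ and $B=|(v-v_*)\cdot\omega|$. Cauchy–Schwarz gives

$$\Big(\iint B\sqrt{M_*}\,f'g'_*\Big)^2\le C\langle v\rangle\iint B\,(f'g'_*)^2 .$$

Divide by $\langle v\rangle$, integrate in $v$, change to unprimed variables, and use $B\le C\langle v\rangle\langle v_*\rangle$. The other three terms of $Q$ are treated in the same way.

(c) We have $w\sqrt M=\langle v\rangle^\kappa\exp(\gamma|\xi|^2+\text{an affine function of }\xi)$, with $\gamma=T/(2\theta)-1/4\in(0,1/4)$. Changing the weight from $M^{-1/2}$ to $w$ therefore multiplies (7) by at most $C\exp(\gamma e+C\ell)$. Now use $\gamma e\le e^2/(8\ell^2)+2\gamma^2\ell^2$ and $2\gamma^2<1/8$.

(d) Let $|wG|\le\langle v\rangle$. By (a), (6) and Lax–Milgram, the equation $(L+\Pi)F=G$ has a unique solution with $|F|_1<\infty$, and $|F|_1\le C$. It satisfies $\nu F=KF+(I-\Pi)G$. Since $\mathsf k\in L^2$, it follows that $|F|\le C\sqrt M$.

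The kernel bound in (c) holds for both weights, hence for $w_n=\min(w,nM^{-1/2})$, uniformly in $n$. So

$$|w_nF|\le C\langle v\rangle^{-1}\|w_nF\|_\infty+C,\qquad \|w_nF\|_\infty<\infty .$$

Use this for large $|v|$, and use $|F|\le C\sqrt M$ for bounded $|v|$. This gives $\|w_nF\|_\infty\le C$. Let $n\to\infty$. ∎

Let $\mathcal C$ be the class of maps $U\mapsto c(U,\cdot)$ that, for every $\theta>0$, are $C^\infty$ from $\{T<\theta\}$ to $\exp(-|v|^2/(2\theta))L^\infty$. It contains $M_U$. It is stable under $\partial_U$, $\Pi$, $Q$, and multiplication by $v_j$ or by smooth functions of $U$. Indeed, near a given $U$ a factor $\langle v\rangle$ is absorbed by starting from a slightly smaller $\theta$.

The class $\mathcal C$ is also stable under $(L+\Pi)^{-1}$. Near a given $U$ it suffices to take $\theta\in(T,2T)$. By (b) and (d), $L+\Pi$ is then a smooth family of isomorphisms, so its inverse is smooth.

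## 3. Reduction to a fluid system

A *kinetic form of degree $d$* is a finite sum of monomials

$$c(U,v)\,\partial^{\alpha_1}U^{i_1}\cdots\partial^{\alpha_m}U^{i_m},\qquad c\in\mathcal C,\quad |\alpha_j|\ge1,\quad \sum_j|\alpha_j|=d,$$

where $\partial=\partial_{t,x}$. A *fluid form* is the same, with smooth coefficients $c(U)$.

Put $\Phi_0=M_U$ and

$$\Phi_n=(L+\Pi)^{-1}\Big(\sum_{i+j=n,\ i,j\ge1}Q(\Phi_i,\Phi_j)-(I-\Pi)D\Phi_{n-1}\Big). \tag{8}$$

By §2, $\Phi_n$ is a kinetic form of degree $n$. For $n\ge1$ the expression in parentheses has zero moments, so $\Pi\Phi_n=0$. Hence

$$D\Phi_n-\sum_{i+j=n+1}Q(\Phi_i,\Phi_j)=\Pi D\Phi_n=:M'(U)\,\mathcal E_n ,$$

where $\mathcal E_n$ is an $\mathbb R^5$-valued fluid form of degree $n+1$. For the formal series $\Phi=\sum\varepsilon^{2n}\Phi_n$ and $\mathcal E=\sum\varepsilon^{2n}\mathcal E_n$, this reads

$$D\Phi[U]-\varepsilon^{-2}Q(\Phi[U],\Phi[U])=M'(U)\,\mathcal E[U]. \tag{9}$$

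Only finitely many coefficients of these series will be used.

The classical first-order Chapman–Enskog computation [BGL] identifies $\mathcal E_0+\varepsilon^2\mathcal E_1$ with the Navier–Stokes–Fourier operator. With $d_t=\partial_t+u\cdot\nabla$, its rows are

$$d_tp+\tfrac53p\operatorname{div}u+\tfrac23\varepsilon^2\Theta,\qquad d_tu+\rho^{-1}(\nabla p+\varepsilon^2\operatorname{div}\mathsf P),\qquad d_t\sigma+\varepsilon^2\Theta/p . \tag{10}$$

Here $\mathsf P=-\eta(\nabla u+\nabla u^{\mathsf T}-\frac23\operatorname{div}u\,I)$ and $\Theta=\mathsf P:\nabla u-\operatorname{div}(\lambda\nabla T)$, with $\eta(T),\lambda(T)>0$.

**Symmetry.** Let $\mathsf R$ be the reflection that changes the signs of $x_3$ (or $y$), $v_3$ and $u_3$. Every operation in (8) commutes with $\mathsf R$, so $\Phi$ and $\mathcal E$ do too.

Call a function of $(t,x_\parallel,y)$, and possibly $v$, *symmetric* if it is smooth on the whole line $y\in\mathbb R$ and invariant under $\mathsf R$. For a fluid state this means that $u_3$ is odd in $y$ and the other components are even. A symmetric kinetic function is even in $v_3$ at $y=0$.

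**The inner equations.** Split the components as $U^a=(p,u_3)$ and $U^b=(u_1,u_2,\sigma)$. Substitute

$$V=V_0+\sum_{j\ge1}\varepsilon^jV_j(t,x_\parallel,y),\qquad \partial_3=\varepsilon^{-1}\partial_y,$$

where $V_0(t,x_\parallel)$ is the wall value of the Euler solution, and expand all coefficients about $V_0$.

For $|\alpha|\ge1$, the expression $\varepsilon^{|\alpha|-1}\partial^\alpha V$ is a power series. In it, $V_j$ ($j\ge1$) does not occur below order $j-1$, and occurs at that order only if $\partial^\alpha$ is purely normal. So a monomial of degree $d$ with $m\ge1$ factors is $O(\varepsilon^{m-d})$, and does not contain $V_j$ below order $j-1+m-d$. Consequently $\Phi[V]$ and $\mathcal E[V]$ are power series, and:

- In $\mathcal E-\mathcal E_0$, the term $V_j$ first occurs at order $j$, and there only through the $\partial_3^2$ terms of $\mathcal E_1$.
- In $\Phi-\Phi_0$, it first occurs at order $j+1$, and there only through the $\partial_3$ terms of $\Phi_1$.

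Now use (10) and $u_3^0=0$. For $k\ge1$, the coefficient of $\varepsilon^{k-1}$ in $\mathcal E^a[V]$ vanishes exactly when

$$A\,\partial_yV_k^a=g_k(V_0,\dots,V_{k-1}),\qquad A=\begin{pmatrix}0&5p^0/3\\1/\rho^0&0\end{pmatrix}. \tag{11}$$

The coefficient of $\varepsilon^k$ in $\mathcal E^b[V]$ vanishes exactly when

$$\big(\partial_t+u^0_\parallel\cdot\nabla_\parallel+V_1^{u_3}\partial_y-\Lambda\partial_y^2+\mathsf C\big)V_k^b=h_k(V_0,\dots,V_{k-1},V_k^a). \tag{12}$$

Here $\Lambda=\rho^{-1}\operatorname{diag}(\eta,\eta,2\lambda/5)$ is evaluated at $V_0$, and $\mathsf C(t,x_\parallel)$ is a matrix in $W^{r,\infty}$. The sources $g_k,h_k$ are polynomials in their arguments and the derivatives of these, with coefficients smooth in $V_0$. Each of their monomials contains a differentiated factor. We need nothing more about them.

The coefficient of $\varepsilon^0$ in $\mathcal E^b[V]$ involves only $V_0$, and vanishes by the Euler equations.

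## 4. Two linear problems

**Lemma 2.** *Let $\rho,u,p$ come from the Euler solution, and let $\mathsf C\in W^{r,\infty}$ be a matrix. Consider, for $Z=(q,w,z)$ on $[0,\tau]\times\Omega$,*

$$\big(d_tq+\tfrac53p\operatorname{div}w,\ d_tw+\rho^{-1}\nabla q,\ d_tz\big)+\mathsf CZ=f,\qquad w_3|_{x_3=0}=g .$$

*Suppose that $f$, $g$ and $Z(0)$ are regular. Suppose also that the time derivatives at $t=0$, computed from the equation, satisfy the boundary condition up to order $r$. Then there is a unique regular solution.*

*Proof.* Uniqueness follows from the $L^2$ energy estimate.

For existence, subtract from $Z$ a Taylor polynomial in $t$ of high degree, computed from the equation. Then subtract from $w_3$ the remaining boundary datum times $e^{-x_3}$. By compatibility, we are reduced to $Z(0)=0$, $g=0$, and a regular $f$ vanishing to high order at $t=0$.

*Lagrangian coordinates.* The flow $x=X(t,\xi)$ of $u$ preserves $\Omega$ and its boundary. Let $\mathsf A=\partial X/\partial\xi$ and $J=\det\mathsf A$, so that $\mathsf A^{\pm1}\in W^{r,\infty}$. Replace $w$ by $\omega=J\mathsf A^{-1}w$. Then

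$$J\operatorname{div}_xw=\operatorname{div}_\xi\omega,\qquad \mathsf A^{\mathsf T}\nabla_xq=\nabla_\xi q,$$

the first by Piola's identity. On the wall $\mathsf A_{31}=\mathsf A_{32}=0$, so the boundary condition is $\omega_3=0$. With new $\mathsf C$ and $f$, the system for $Z=(q,\omega,z)$ becomes

$$H\partial_tZ+\mathcal AZ+\mathsf CZ=f,\qquad \mathcal AZ=(\operatorname{div}\omega,\nabla q,0),$$

where $H=\operatorname{diag}\big(3J/(5p),\ \rho J^{-1}\mathsf A^{\mathsf T}\mathsf A,\ 1\big)$ is uniformly positive definite.

*Existence.* Extend $H,\mathsf C,f$ to $\xi\in\mathbb R^3$ so that the system commutes with $\mathsf R$. They may jump at the wall, but they keep their regularity in $\partial_{\tan}=(\partial_t,\partial_1,\partial_2)$.

Replace $\mathcal A$ by its composition with a radial mollifier. This is a bounded skew-adjoint operator that commutes with $\partial_{\tan}$ and $\mathsf R$. The system becomes a linear ODE in $L^2$, with an $\mathsf R$-invariant solution. Apply $\partial_{\tan}^\alpha$, $|\alpha|\le r$, and pair with $\partial^\alpha_{\tan}Z$. The $\mathcal A$ term drops out, and the commutators contain only tangential derivatives of order at most $r$.

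Gronwall's lemma bounds all these derivatives in $L^2$, uniformly in the mollifier. A weak limit is an $\mathsf R$-invariant solution with the same bounds.

*Normal derivatives.* The rows for $q$ and $\omega_3$ express $\partial_3(\omega_3,q)$ through $f$, $Z$ and $\partial_{\tan}Z$. Thus the odd function $\omega_3$ is $H^1$ across the wall, and its trace is zero.

For fixed $\xi$, the other three rows form a linear ODE in $t$ for $(\omega_1,\omega_2,z)$. Its source involves only $f$, $(q,\omega_3)$ and $\partial_{\tan}(q,\omega_3)$. Using the two groups of rows alternately on $\xi_3>0$, we gain one normal derivative of $Z$ for every two tangential ones. Hence $Z$ is regular. ∎

**Lemma 3.** *Let $\beta,\Lambda,\mathsf C\in W^{r,\infty}$ depend only on $(t,x_\parallel)$, with $\beta$ scalar and $\Lambda=\Lambda^{\mathsf T}\ge0$. Put*

$$\mathcal P=\partial_t+u^0_\parallel\cdot\nabla_\parallel+\beta y\,\partial_y-\Lambda\partial_y^2+\mathsf C .$$

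*If $f$ and $Z(0)$ are decaying on the whole line $y\in\mathbb R$, then $\mathcal PZ=f$ has a unique decaying solution. It is even in $y$ if the data are.*

*Proof.* Let $x_\parallel=X(t,\xi)$ be the flow of $u^0_\parallel$. Put $y=e^Bz$, where $B=\int_0^t\beta(t',X(t',\xi))\,dt'$. After this change of variables and a Fourier transform in $z$, the equation is the ODE

$$\partial_t\hat Z+(\zeta^2e^{-2B}\Lambda+\mathsf C)\hat Z=\hat f .$$

Both operations, and their inverses, preserve the class of decaying functions. The forward propagator of the ODE is bounded uniformly in $(\xi,\zeta)$, because $\Lambda\ge0$. Differentiating the ODE shows that its derivatives of order $j$ are $O(\langle\zeta\rangle^{2j})$. So Duhamel's formula gives the unique decaying solution. Evenness follows from uniqueness. ∎

## 5. Construction of the profiles

### 5.1. The parity induction

Let $U_0$ be the Euler solution. Given $U=\sum\varepsilon^jU_j(t,x)$, let $\tilde U=\sum\varepsilon^j\tilde U_j$ be its Taylor re-expansion under $x_3=\varepsilon y$, defined like $\tilde F$. For $j\ge1$, $\tilde U_j$ is a polynomial in $y$ whose coefficients are traces of $U_j$ and of normal derivatives of $U_0,\dots,U_{j-1}$. Re-expansion commutes with products, compositions and derivatives, hence with $\Phi$ and $\mathcal E$.

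For $k=1,\dots,N$ we construct a regular $U_k$ and a decaying $\bar U_k$ on $y\ge0$ such that:

- $\mathcal E[U]=O(\varepsilon^{k+1})$;
- $V_k=\tilde U_k+\bar U_k$ satisfies (11) and (12);
- **$V_k$ extends to a symmetric function.**

Note that $V_0$ is symmetric. Suppose that the terms of index less than $k$ have been built.

Since $\Phi[U]$ has the same moments as $M_U$, the data (4) equal, up to terms already known,

$$\int\psi\,M'(U_0)U_k\,dv\qquad\text{and}\qquad\Big(\rho^0\bar U_k^{u_\parallel},\ \tfrac65\big(p^0\bar U_k^\sigma+\bar U_k^p\big)\Big).$$

So they prescribe a regular $U_k(0)$ and, once $\bar U_k^a$ is known, a decaying $\bar U_k^b(0)$.

**Step 1: pressure and normal velocity in the layer.** Each monomial of $g_k(V)-g_k(\tilde U)$ has a decaying factor, while the other factors grow at most polynomially in $y$. Hence

$$\bar U_k^a=-A^{-1}\int_y^\infty\big(g_k(V)-g_k(\tilde U)\big)\,dy'$$

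is decaying. In particular $\bar U_1^a=0$.

**Step 2: the interior term.** The coefficient of $\varepsilon^k$ in $\mathcal E[U]$ is the linearized Euler operator applied to $U_k$, plus a known regular source. We solve this equation by Lemma 2, with the boundary condition $U_k^{u_3}+\bar U_k^{u_3}=0$. Its compatibility condition is

$$\partial_t^j\big(U_k^{u_3}+\bar U_k^{u_3}\big)=0\quad\text{on the wall at }t=0,\qquad j\le r, \tag{C1}$$

with time derivatives computed from the equation.

Now $\mathcal E[\tilde U]=O(\varepsilon^{k+1})$, so $\tilde U$ satisfies (11) and (12). By Step 1, $V_k^a$ satisfies (11), and $V_k^{u_3}=0$ at $y=0$. For $k=1$ we obtain $V_1^{u_3}=\tilde U_1^{u_3}=\beta y$, where $\beta=\partial_3u_3|_{x_3=0}$. So the operator in (12) is the operator $\mathcal P$ of Lemma 3, both for $V$ and for $\tilde U$.

The source $-g_k(V)$ is a coefficient of $\mathcal E^a$ evaluated on the symmetric series $\sum_{j<k}\varepsilon^jV_j$. Its first component is therefore even in $y$ and its second is odd. By (11), $\partial_yV_k^{u_3}$ has a smooth even extension and $\partial_yV_k^p$ has a smooth odd extension. Since $V_k^{u_3}$ vanishes at $y=0$, $V_k^a$ is symmetric.

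**Step 3: tangential velocity and entropy in the layer.** The same argument, applied to $\sum_{j<k}\varepsilon^jV_j+\varepsilon^k(V_k^a,0)$, shows that $h_k(V)$ is smooth and even. We solve (12) with $\partial_yV_k^b=0$ at $y=0$. The compatibility condition is

$$\partial_t^j\partial_yV_k^b=0\quad\text{at }t=y=0,\qquad j\le r, \tag{C2}$$

again with time derivatives computed from the equation.

Let $o_l=\partial_y^{2l+1}V_k^b|_{y=0}$, regarded as a Taylor series in $t$. Applying $\partial_y^{2l+1}$ to (12) at $y=0$ gives

$$\Lambda\,o_{l+1}=\big(\partial_t+u^0_\parallel\cdot\nabla_\parallel+(2l+1)\beta+\mathsf C\big)o_l .$$

By (C2), $o_l=O(t^{r+1-l})$. So the odd derivatives of the initial datum vanish at $y=0$, and its even extension is smooth.

Choose a smooth $\chi$ with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Put $Y=\chi(|y|)\,\tilde U_k^b(t,x_\parallel,|y|)$. The function $h_k(V)-\mathcal PY$ is even, and regular for bounded $y$. For $y\ge1$ it equals $h_k(V)-h_k(\tilde U)$, so it is decaying on $\mathbb R$. The initial value of $V_k^b-Y$ is also even and decaying.

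Lemma 3 now gives an even decaying solution $V_k^b-Y$. Hence $V_k$ is symmetric, and $\bar U_k^b=V_k^b-\tilde U_k^b$ is decaying on $y\ge0$. The induction is complete.

### 5.2. Proof of part (i)

We have $\mathcal E[U]=O(\varepsilon^{N+1})$ and $\mathcal E[V]=O(\varepsilon^N)$. Let $F_k$, $\tilde F_k$, $G_k$ be the coefficients of $\Phi[U]$, $\Phi[\tilde U]$, $\Phi[V]$. By (9), the equations (3) hold for $k\le N+1$.

For $k\le N$, put $\bar F_k=G_k-\tilde F_k$. Since $V$ is symmetric, so is $G_k$. On the wall $F_k+\bar F_k=G_k|_{y=0}$, which is therefore even in $v_3$.

Finally, for $1\le k\le N$, $F_k$ is a finite sum of regular functions times coefficients $c(U_0,v)$ with $c\in\mathcal C$. Likewise $\bar F_k$ is a finite sum of decaying functions times coefficients $c(V_0,v)$. This proves (i). ∎

### 5.3. The residual

Let $E=DF^{\rm app}-\varepsilon^{-2}Q(F^{\rm app},F^{\rm app})$. We claim that

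$$|W(F^{\rm app}-\mu)|\le C\varepsilon,\qquad |WE|\le\varepsilon^{N-1}e_\varepsilon(t,x),\qquad\Big|\int\psi E\,dv\Big|\le\varepsilon^Ne_\varepsilon(t,x), \tag{13}$$

with $e_\varepsilon$ bounded in $(L^2\cap L^\infty)((0,\tau)\times\Omega)$.

Fix $\theta\in(\sup T,2T_M)$. The coefficients $c$ above and their derivatives are $O(e^{-|v|^2/(2\theta)})$, which absorbs $W$ and any power of $v$. This gives the first bound.

Write $F^{\rm int},\tilde F,\bar F$ for the three series truncated at order $N$. Then

$$E=\big\{DF^{\rm int}-\varepsilon^{-2}Q(F^{\rm int},F^{\rm int})\big\}+\big\{D\bar F-\varepsilon^{-2}Q(2\tilde F+\bar F,\bar F)\big\}-2\varepsilon^{-2}Q(F^{\rm int}-\tilde F,\bar F).$$

Both $G$ and $\tilde F$ satisfy the second hierarchy in (3). So the two braces are finite sums of terms of order at least $\varepsilon^{N-1}$, each with a regular or decaying factor. For the last term, Taylor's formula gives

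$$|F^{\rm int}-\tilde F|\le C\varepsilon^{N+1}\langle y\rangle^{N+1}e^{-|v|^2/(2\theta)},$$

and $\bar F$ absorbs the power of $y$. Lemma 1(b) now gives the second bound.

The moments of $E$ are those of $DF^{\rm app}$. Their coefficients vanish through order $\varepsilon^{N-1}$, by the moments of (3) for $k\le N+1$. This gives the third bound.

## 6. The remainder: proof of part (ii)

Extend $\mu$, $F^{\rm app}$ and $F(0)$ to $x\in\mathbb R^3$ by $\mathsf R$. The first two are specular, so their extensions are Lipschitz across the wall, and (13) holds on $\mathbb R^3$. Solutions of (1) are exactly the restrictions of $\mathsf R$-invariant whole-space solutions, and a unique whole-space solution with invariant data is invariant. It therefore suffices to work in $\mathbb R^3$.

From now on $L,\Pi,\nu,K$ are those of $\mu(t,x)$, and $\|F\|_j$ is the $L^2_x$ norm of $|F|_j$.

### 6.1. The linear estimate

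On a time interval $[t_0,t_0+\delta]\subset[0,\tau]$, define

$$\|R\|_{\mathcal X}=\sup_t\,[R(t)]+\varepsilon^{-1}\Big(\int\|(I-\Pi)R\|_1^2\,dt\Big)^{1/2},$$

$$\|S\|_{\mathcal Y}=\Big(\int\big(\|\Pi S\|_0^2+\varepsilon^2\|(I-\Pi)S\|_{-1}^2\big)dt\Big)^{1/2}+\varepsilon^5\|\langle v\rangle^{-1}WS\|_\infty .$$

By (13) and Lemma 1(a), $\|E\|_{\mathcal Y}\le C\varepsilon^N$.

**Lemma 4.** *For small $\varepsilon$, the equation $DR+\varepsilon^{-2}LR=S$ with given $R(t_0)$ has a unique solution with $WR$ bounded, and*

$$\|R\|_{\mathcal X}\le C_0\big([R(t_0)]+\|S\|_{\mathcal Y}\big), \tag{14}$$

*whenever the right side is finite. The constant $C_0$ is independent of $\varepsilon$ and of the interval.*

*Proof.* By Lemma 1(c), $K$ is bounded on $W^{-1}L^\infty$. Duhamel's formula for $D+\varepsilon^{-2}\nu$ is then a Volterra equation, uniquely solved by iteration.

*The $L^\infty$ bound.* Put $h=W|R|$, extended by zero for $t<t_0$. Duhamel's formula gives

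$$h(t,x,v)\le h_0+\int_0^\infty e^{-c\langle v\rangle t_1}\int \mathsf k(v-v_*)\,h(t-\varepsilon^2t_1,\,x-\varepsilon^2t_1v,\,v_*)\,dv_*\,dt_1, \tag{15}$$

where $h_0=\|WR(t_0)\|_\infty+C\varepsilon^2\|\langle v\rangle^{-1}WS\|_\infty$. In particular $h\le h_0+C\|h\|_\infty/n$ for $|v|\ge n$.

Substituting (15) into itself bounds $h(t,x,v)$ by $Ch_0$ plus

$$\iint e^{-c(t_1+t_2)}\iint \mathsf k(v-v_*)\mathsf k(v_*-v_{**})\,h\big(t-\varepsilon^2(t_1+t_2),\,x-\varepsilon^2(t_1v+t_2v_*),\,v_{**}\big)\,dv_{**}\,dv_*\,dt_2\,dt_1 .$$

The regions $|v_{**}|\ge n$ and $t_2\le1/n$ contribute at most $Ch_0+C\|h\|_\infty/n$.

On the rest, $h\le C_n|R|/\sqrt\mu$. Apply Cauchy–Schwarz in $(v_*,v_{**})$, and change variables from $v_*$ to the spatial argument. The velocity integral is then at most

$$C_n\|\mathsf k\|_{L^2}^2(\varepsilon^2t_2)^{-3/2}\sup_t\|R\|_0 .$$

Fixing $n$ large, we obtain

$$\varepsilon^3\|h\|_\infty\le C\varepsilon^3h_0+C\sup_t\|R\|_0 . \tag{16}$$

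*The $L^2$ bound.* The function $f=R/\sqrt\mu$ satisfies

$$Df+\varepsilon^{-2}\mu^{-1/2}L(\sqrt\mu f)=S/\sqrt\mu-\tfrac12(D\log\mu)f .$$

We have $|D\log\mu|\le C|\nabla_{t,x}U_0|\langle v\rangle^3$, with $\nabla_{t,x}U_0\in L^\infty_t(L^2\cap L^\infty)$. Also $|f|\le Ce^{-c|v|^2}\|h\|_\infty$ by Lemma 1(a). So the last term lies in $L^2\cap L^\infty$. Treating it as a source, the Volterra series for $f$ converges in $L^\infty_tL^2$ as well as in $L^\infty$. Thus $f\in L^\infty_tL^2$, and the energy identity follows by integrating $f^2$ along characteristics.

On $\langle v\rangle^2\le1/\varepsilon$, split $R=\Pi R+(I-\Pi)R$. On the complement, use the Gaussian bound on one factor $f$. This gives

$$\iint|D\log\mu|\,f^2\le C\|R\|_0^2+C\varepsilon^{-1}\|(I-\Pi)R\|_1^2+C\varepsilon^4\|h\|_\infty\|R\|_0 .$$

The source contributes at most $\|\Pi S\|_0\|R\|_0+\|(I-\Pi)S\|_{-1}\|(I-\Pi)R\|_1$. By (6), the dissipation is at least $c\varepsilon^{-2}\|(I-\Pi)R\|_1^2$. Young's inequality and Gronwall's lemma yield

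$$\sup_t\|R\|_0+\varepsilon^{-1}\Big(\int\|(I-\Pi)R\|_1^2\,dt\Big)^{1/2}\le C\big(\|R(t_0)\|_0+\|S\|_{\mathcal Y}+\varepsilon^4\|h\|_\infty\big).$$

For small $\varepsilon$ the last term is absorbed using (16). This proves (14). ∎

### 6.2. Existence and the bound (5)

The difference $R=F-F^{\rm app}$ must solve

$$DR+\varepsilon^{-2}LR=\varepsilon^{-2}Q\big(2(F^{\rm app}-\mu)+R,\,R\big)-E. \tag{17}$$

Suppose $\|WG\|_\infty\le C\varepsilon$. Since $\Pi Q=0$, Lemma 1(a) and (b) give

$$\|\varepsilon^{-2}Q(G,R)\|_{\mathcal Y}\le C\Big(\int\|R\|_1^2\,dt\Big)^{1/2}+C\varepsilon^4\|WR\|_\infty\le C(\sqrt\delta+\varepsilon)\|R\|_{\mathcal X}. \tag{18}$$

On the ball $\|R\|_{\mathcal X}\le\varepsilon^4$ we have $\|WR\|_\infty\le\varepsilon$. For $R_1,R_2$ in this ball, the right sides of (17) differ by $\varepsilon^{-2}Q(G,R_1-R_2)$, where $G=2(F^{\rm app}-\mu)+R_1+R_2$. So (18) applies.

Fix $\delta$ small, independently of $\varepsilon$. For small $\varepsilon$, the map defined by (17) and Lemma 4 is then $\frac12$-Lipschitz on the ball. It has a fixed point with

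$$\|R\|_{\mathcal X}\le2C_0\big([R(t_0)]+C\varepsilon^N\big),$$

provided the right side is at most $\varepsilon^4$. Apply this on $\lceil\tau/\delta\rceil$ successive intervals. Since $N\ge5$, the proviso holds on each of them if $c_0$ and $\varepsilon_0$ are small.

We obtain a solution on $[0,\tau]$ that satisfies (5) and $|W(F-\mu)|\le C\varepsilon$.

### 6.3. Uniqueness and positivity

Here $\varepsilon$ is fixed. Let $Q^\sharp$ be $Q$ with all four signs positive. Suppose that $0\le Y,Z\le Ce^{-2\gamma\langle v\rangle^2}$ for some $\gamma>0$, and that

$$Z(t,x,v)\le C\int_0^tQ^\sharp(Y,Z)(t',x-(t-t')v,v)\,dt'. \tag{19}$$

We claim that $Z=0$. For $n>0$, let $m$ be the supremum of $e^{(2\gamma-nt)\langle v\rangle^2}Z$ over $t\le\gamma/n$. As in Lemma 1(b), the integrand is at most $Cm\langle v\rangle e^{-(2\gamma-nt')\langle v\rangle^2}$. Integrating gives $m\le Cm/n$, with $C$ independent of $n$. So $m=0$ for large $n$. Repeating on successive intervals proves the claim.

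If $F$ and $G$ are solutions with the same data, and $WF,WG$ are bounded, then (19) holds with $Z=|F-G|$ and $Y=|F|+|G|$. This proves uniqueness.

For positivity, write $Q(F,F)=Q_+(F,F)-\nu_FF$. Since $|W(F-\mu)|\le C\varepsilon$, we have $\nu_F\ge0$ for small $\varepsilon$. With $F_-=\max(-F,0)$, we also have $Q_+(F,F)\ge-2Q^\sharp(|F|,F_-)$. Since $F(0)\ge0$, Duhamel's formula for $D+\varepsilon^{-2}\nu_F$ gives (19) with $Z=F_-$ and $Y=|F|$. Hence $F\ge0$. The Theorem is proved. ∎

## 7. Identification with the expansion of Guo, Huang and Wang

We check that our profiles and compatibility conditions are those of [GHW], and that $\hat F_k=0$. Their profiles are defined by the kinetic hierarchies. (The temperature equation displayed in their Theorem 1.1 omits a zeroth-order term present in its derivation in their §2.2. That term is included in our matrix $\mathsf C$.)

Suppose that the two expansions agree below index $k$, with $\hat F_j=0$ for $j<k$. Their equations for $F_k,\bar F_k$ are (3) and its moments. By (9), these are the equations of Steps 1–3. Their wall conditions [GHW, §2.4] reduce to

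$$\int v_3G_k\,dv=0,\qquad\int v_3\,\varphi\,G_{k+1}\,dv=0\qquad\text{at }y=0,$$

where $\varphi=(v_\parallel-u^0_\parallel,\ |v-u^0|^2-5T^0)$.

Now $G_k$ is $M'(V_0)V_k$ plus a symmetric function. So the first condition is $V_k^{u_3}=0$, which is the condition of Step 2.

Given this, $V^{u_3}=O(\varepsilon^{k+1})$ at $y=0$. Writing $\rho,u,T$ for the fluid variables of $V$, we have there

$$\int v_3\varphi M_V\,dv=\rho u_3\big(u_\parallel-u^0_\parallel,\ |u-u^0|^2+5(T-T^0)\big)=O(\varepsilon^{k+2}).$$

By the counting in §3, the rest of $G_{k+1}$ is a symmetric function plus the term of $\Phi_1$ linear in $\partial_yV_k$. By (10) and $\partial_yV_k^p|_{y=0}=0$, the second flux therefore equals

$$-\big(\eta\,\partial_yV_k^{u_\parallel},\ \tfrac45\lambda T^0\,\partial_yV_k^\sigma\big).$$

Its vanishing is the Neumann condition of Step 3.

The two constructions thus solve the same linear problems with the same data. Their compatibility conditions coincide, and so do their solutions, by the $L^2$ energy estimates.

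Finally, $\hat F_k$ is defined as the decaying solution of a linear half-space problem. Its source vanishes with the earlier $\hat F_j$. Its boundary datum is a multiple of the part of $G_k|_{y=0}$ that is odd in $v_3$, which is zero by part (i). Hence $\hat F_k=0$.

**Proof of the Corollary.** In the viscous hierarchy, [GHW] keep only the terms $l\le\mathfrak b$ of $\tilde F_k$. Since $\bar F_0=0$, this first changes (3) at index $\mathfrak b+2$, and only in collision terms, which have zero moments. So the identification above holds for all $k\le\min(N,\mathfrak b)$.

If $\mathfrak b\ge N$, their expansion is exactly $F^{\rm app}$, and (5) gives the Corollary.

If $5\le\mathfrak b<N$, the expansions agree at least through index $5$. The Corollary does not depend on the later profiles. Any terms $\varepsilon^k(F_k+\bar F_k+\hat F_k)$ with $k\ge6$ and profiles bounded in $[\,\cdot\,]$ can be moved into $\varepsilon^5F_R$, changing $[F_R]$ by $O(\varepsilon)$. So the Corollary follows from the Theorem with $N=5$. ∎
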